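\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\def\n{\nabla}
\def\p{\partial}
\def\a{\alpha}
\def\<{\langle}
\def\>{\rangle}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The imaginary distance bound]{The imaginary distance bound for Euclidean wormholes with curved moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
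We prove a sharp lower bound for the imaginary displacement of the scalar fields on a Euclidean wormhole with zero cosmological constant. The moduli space is any symmetric space of nonpositive curvature, and the fields take values in its crown domain. No assumption is made on the symmetry or topology of the wormhole, or on the geometry of its ends. The bound is the one that Maldacena-Maloney-McPeak obtained from spherically symmetric solutions, and equality forces a Giddings-Strominger wormhole. As applications, we exclude regular wormholes in the crown domain of maximal supergravity in dimensions $3$ to $8$, and we find necessary and sufficient conditions for the existence of axion-dilaton wormholes.
\end{abstract}

\maketitle

\section{Introduction}

For Euclidean gravity in dimension $n\ge3$ coupled to massless scalar fields, the field equations are
\begin{equation}\label{eq}
\Ric_g=\Phi^*h,\qquad \tr_g\n d\Phi=0,
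\end{equation}
where $(M^n,g)$ is Riemannian and $\Phi$ maps $M$ to a pseudo-Riemannian manifold $(\mathcal T,h)$. If $h$ is positive definite, a complete solution with more than one end is a cylinder, by Cheeger-Gromoll \cite{CG}. For one imaginary scalar, that is, $h=-dt^2$, Giddings-Strominger \cite{GS1} found an $O(n)$-invariant solution with two asymptotically flat ends. Across this wormhole $t$ runs from $-\tau_n$ to $\tau_n$, where
\begin{equation}\label{taun}
\tau_n=\frac{\pi}{2}R_n,\qquad R_n=\sqrt{\frac{n-1}{n-2}}.
\end{equation}
When a dilaton is added, the solution stays regular only below a critical coupling, see Giddings-Strominger \cite{GS2} and Gutperle-Sabra \cite{GuS}. Arkani-Hamed-Orgera-Polchinski \cite{AOP} showed that, for any target, regular $O(n)$-invariant wormholes correspond to timelike geodesic segments of length $2\tau_n$.

Recently, Maldacena-Maloney-McPeak \cite{MMM} gave \eqref{taun} a wider meaning. They continue the fields from a Riemannian moduli space $X$ into its complexification, and observe that a wormhole appears when the asymptotic values reach imaginary distance $\tau_n$ from $X$. They conjecture that the low energy theory always breaks down at or before this distance, which they call the \emph{imaginary distance bound}. See Lin-Shiu \cite{LS} for its relation to the weak gravity conjecture.

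All these thresholds come from $O(n)$-invariant solutions. Without symmetry there are uniqueness theorems for two-ended asymptotically flat solutions with one scalar, see Ruback \cite{R} and Yazadjiev \cite{Y}. For curved moduli spaces, to our knowledge, it has remained open whether a wormhole with less symmetry, more ends or other topology can appear before the spherical one.

We show here that this does not happen when $X$ is a symmetric space. The statement needs some preliminaries.

By a \emph{wormhole} we mean a smooth solution of \eqref{eq} such that $(M,g)$ is connected and complete, has at least two ends, and is not a Riemannian product $\rr\times N$. It is \emph{regular} if $\Phi(M)$ has compact closure in $\mathcal T$. For example, a complete solution with finitely many, but at least two, asymptotically flat ends is a regular wormhole if $\Phi$ converges on each end.

Let $(N^{n-1},g_N)$ be closed with $\Ric_N=(n-2)g_N$, let $a_0>0$, and let $\gamma:(-\tau_n,\tau_n)\to\mathcal T$ be a geodesic with $h(\gamma',\gamma')=-1$. The \emph{Giddings-Strominger wormhole along $\gamma$} is $M=\rr\times N$ with
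\begin{equation}\label{GS}
g=ds^2+a(s)^2g_N,\quad \Phi=\gamma(t(s)),\quad a'=\sin\frac{t}{R_n},\quad \Big(\frac{a_0}{a}\Big)^{n-2}=\cos\frac{t}{R_n},
\end{equation}
where $t$ increases from $-\tau_n$ to $\tau_n$. It is asymptotically flat when $N$ is the round sphere.

Let $X=G/K$ be the product of a Euclidean space and a Riemannian symmetric space of noncompact type, where either factor may be trivial. Let $o$ be the base point and $\mathfrak g=\fk\oplus\fp$ the Cartan decomposition. For $Y\in\fp=T_oX$ we write $|Y|$ for its length and $\|Y\|$ for the largest eigenvalue of $\ad Y$, which is a seminorm. The \emph{crown domain} of Akhiezer-Gindikin \cite{AG} is the open set
\[
\Xi=\Big\{w\exp(iY)\cdot o:\ w\in G,\ Y\in\fp,\ \|Y\|<\frac\pi2\Big\}\subset X_\cc=G_\cc/K_\cc.
\]
This parametrization identifies $\Xi$ with $G\times_K\{\|Y\|<\pi/2\}$. So we may define the real part and the \emph{imaginary distance} of a point by
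\[
\pr(w\exp(iY)\cdot o)=w\cdot o\in X,\qquad \tau(w\exp(iY)\cdot o)=|Y|.
\]
The metric of $X$ extends to a holomorphic metric $h_\cc$ on $X_\cc$, and we give $\Xi$ the metric $h=\operatorname{Re}h_\cc$. The two have the same Levi-Civita connection. Hence a real metric $g$ and complex fields $\Phi$ solving the complexified field equations also solve \eqref{eq}.

The main result of the paper is the following.

\begin{Theorem}\label{T1}
Every wormhole with target $\Xi$ satisfies
\begin{equation}\label{main}
\sup_M\ \tau\circ\Phi\ \ge\ \frac\pi2\sqrt{\frac{n-1}{n-2}}.
\end{equation}
If equality holds, it is a Giddings-Strominger wormhole along a geodesic in a fibre of $\pr$. For a regular wormhole, equality holds if and only if it is a Giddings-Strominger wormhole along $\gamma(t)=w\exp(itY)\cdot o$ for some $w\in G$ and unit vector $Y\in\fp$.
\end{Theorem}

\begin{Remark}\
\begin{itemize}
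\item[(i)] The function $\tau^2\circ\Phi$ is subharmonic, by \eqref{tau}. If $\Phi$ converges to $\Phi_1,\dots,\Phi_m\in\Xi$ on the ends, then \eqref{main} therefore says that $\max_j\tau(\Phi_j)\ge\tau_n$. The constant is that of \cite[(3.5)]{MMM}, where the moduli space metric is $2h$.
\item[(ii)] If $X$ is flat, then $\Xi=X_\cc$. If $X$ is the hyperbolic plane with metric $\ell^2(dZ^2+dC^2)/Z^2$, then $\Xi$ meets the slice $C=iT$ in $\{|T|<Z\}$. This is the region where the instanton actions $Z\pm T$ of \cite[(3.9)]{MMM} are positive. In general, the joint eigenfunctions of the invariant differential operators on $X$ extend holomorphically to $\Xi$, see Kr\"otz-Stanton \cite{KS}.
\item[(iii)] It is not enough to assume that the limits $\Phi_j$ lie in $\Xi$. For the hyperbolic plane, $t\mapsto\exp(itY)\cdot o$ is a closed geodesic of length $2\pi\ell$. When $\pi\ell=\tau_n$, it carries a wormhole with both ends at the real point $o$.
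\item[(iv)] Theorem \ref{T1} concerns classical solutions with a real metric. It does not prove the conjecture of \cite{MMM} on ultraviolet completions.
\end{itemize}
\end{Remark}

Theorem \ref{T1} reduces the existence of wormholes to the size of the number
\[
R(X)=\sup\{|Y|:Y\in\fp,\ \|Y\|\le1\}\in(0,\infty].
\]

\begin{Theorem}\label{T2}
Consider $n$-dimensional wormholes with target $\Xi$.
\begin{itemize}
\item[(i)] If $R(X)<R_n$, there are none.
\item[(ii)] If $R(X)=R_n$, they exist, all of them are Giddings-Strominger wormholes, and none is regular.
\item[(iii)] If $R(X)>R_n$, there is a regular asymptotically flat one.
\end{itemize}
\end{Theorem}

Most toroidal compactifications of eleven-dimensional supergravity turn out to be exactly critical.

\begin{Corollary}\label{C1}
The moduli space of maximal supergravity in dimension $4\le n\le8$ falls under case \textup{(ii)}. Those of maximal supergravity in dimension $3$ and of type IIB supergravity in dimension $10$ fall under case \textup{(i)}. In particular, none of these theories has a regular wormhole in its crown domain.
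\end{Corollary}

Our method also applies to axion-dilaton models, and there the fields are not confined to a crown domain. Given coupling vectors $\lambda_1,\dots,\lambda_k\in\rr^r$, consider the target $\rr^r\times\rr^k$ with
\begin{equation}\label{dil}
h=|d\sigma|^2-\sum_{j=1}^ke^{2\<\lambda_j,\sigma\>}d\chi_j^2 .
\end{equation}

\begin{Theorem}\label{T3}
A regular $n$-dimensional wormhole with target \eqref{dil} exists if and only if
\[
\dist\big(0,\operatorname{conv}\{\lambda_1,\dots,\lambda_k\}\big)<\sqrt{\frac{n-2}{n-1}}.
\]
\end{Theorem}

Next let $V$ be a smooth positive function on an open cone $\mathcal C\subset\rr^k$, homogeneous of degree $m$. Assume that $\mathcal G_{ij}=-\frac12\p_i\p_j\log V$ is positive definite, and consider $\mathcal C\times\rr^k$ with
\begin{equation}\label{hom}
h=\mathcal G_{ij}(y)\,(dy^idy^j-d\chi^id\chi^j).
\end{equation}
For $n=4$ these are the $\mathcal N=1$ axiverse models of Martucci-Risso-Valenti-Vecchi \cite{MRVV}.

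\begin{Theorem}\label{T4}
A regular $n$-dimensional wormhole with target \eqref{hom} exists if and only if $m>2(n-1)/(n-2)$. For $n=4$ this reads $m>3$.
\end{Theorem}

\begin{Remark}\
\begin{itemize}
\item[(i)] For $O(n)$-invariant solutions and orthogonal $\lambda_j$, Theorem \ref{T3} is the criterion \cite[(24)]{AOP}. The existence part of Theorem \ref{T4} is the homogeneous solution of \cite{MRVV}. The new point in both theorems is nonexistence without symmetry.
\item[(ii)] For one dilaton, the supercritical range is the one in which solutions lift to static Einstein-Maxwell-dilaton spacetimes \cite{BCGRV}. Nonexistence is then close in spirit to topological censorship.
\item[(iii)] The nonexistence proof is unchanged if the $d\chi_j$ in \eqref{dil} are replaced by any real coframe on a manifold of axions.
\end{itemize}
\end{Remark}

All these results come from one monotone quantity. For a function $f$ on $M$, which we call the weight, put
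\begin{equation}\label{S}
S_f=\Ric-(\Delta f)\,g-\frac{n-2}{n-1}\,df\otimes df.
\end{equation}
Let $u$ solve $|\n u|=e^f$. Let $\nu=\n u/|\n u|$ and $H=\operatorname{div}\nu$ be the normal and the mean curvature of its level sets, and let $\mathring A$ be their traceless second fundamental form. We set
\begin{equation}\label{F}
F=e^{\frac{n-3}{n-1}f}\,(H+\p_\nu f)=e^{-\frac{2}{n-1}f}\,\Delta u.
\end{equation}

\begin{Theorem}\label{Tmon}
Let $(M^n,g)$, $n\ge3$, be connected and complete, and let $f\in C^{1,1}_{loc}(M)$ satisfy $S_f\ge0$ almost everywhere.
\begin{itemize}
\item[(i)] For every smooth local solution of $|\n u|=e^f$, the quantity $F$ is non-increasing along the integral curves of $\nu$.
\item[(ii)] If $f$ is bounded above and $M$ has at least two ends, there is a smooth global solution with $F\equiv0$. For this solution $\mathring A=0$ and $S_f(\nu,\nu)=0$. In particular $f$ is smooth.
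\end{itemize}
\end{Theorem}

\begin{Remark}
The tensor $S_f$ is the $1$-Bakry-\'Emery tensor of $e^{2f}g$ with potential $(n-2)f$. Thus Theorem \ref{Tmon} is a variant of Wylie's splitting theorem \cite{W}, and we follow the Cheeger-Gromoll argument as he does. See also Li-Wang \cite{LW} and Borghini-Fogagnolo \cite{BF}. We give a proof because our weight is only $C^{1,1}$, and because $e^{2f}g$ is incomplete in the equality case.
\end{Remark}

The main difficulty is to choose the weight. We take $f=-\psi\circ\Phi$ with an unknown $G$-invariant function $\psi$. The condition $S_f\ge0$ then follows from two differential inequalities on a maximal abelian subspace of $\fp$. With $R=R_n$, they are
\begin{equation}\label{system}
\begin{cases}
D^2\psi\ge I+R^{-2}D\psi\otimes D\psi,\\
\a(D\psi)\ge\tan\a(Y)\quad\text{for every root $\a$ with }\a(Y)\ge0.
\end{cases}
\end{equation}
The model \eqref{GS} dictates $\psi=-R^2\log\cos(|Y|/R)$ along each line through the origin that carries a wormhole. This radial function violates the second inequality as soon as some root is longer than $1/R$, as happens in every theory of Corollary \ref{C1}. We show that, for every root system, \eqref{system} is solved by
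\begin{equation}\label{psi}
\psi_R(Y)=\frac12|Y|^2+\frac12\int_0^{\pi/2}\dist(Y,tC_R)^2\,d(\tan^2t),
\end{equation}
where $C_R=\{Y\in\fp:\|Y\|\le1,\ |Y|\le R\}$. The reason is that the dihedral angles of a Weyl alcove are not obtuse.

Section 2 treats the model wormholes. Section 3 proves Theorem \ref{Tmon}, and Section 4 draws its rigidity consequences. Section 5 constructs the weight on the crown domain, and Section 6 proves the results stated above. The system \eqref{system} is solved in the Appendix.

\section{The Giddings-Strominger wormholes}

\begin{Proposition}\label{Pmodel}
The fields \eqref{GS} form a wormhole. Conversely, let $g=ds^2+a(s)^2g_N$ on $\rr\times N$, with $N$ closed, and $\Phi=\Phi(s)$ solve \eqref{eq}. If $\Phi'$ is timelike somewhere, the solution has the form \eqref{GS} after rescaling $a$ and $g_N$.
\end{Proposition}

\begin{proof}
For such a metric, a function of $s$ is harmonic exactly when its derivative is a multiple of $a^{1-n}$. So the second equation in \eqref{eq} says that $\Phi=\gamma(t(s))$, where $\gamma$ is a unit timelike geodesic and $t'=qa^{1-n}$ with a constant $q>0$. The first equation becomes
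\[
(n-1)a''=q^2a^{3-2n},\qquad \Ric_N=\big(aa''+(n-2)a'^2\big)g_N.
\]
It follows that
\[
\kappa=a'^2+\frac{q^2}{(n-1)(n-2)}\,a^{4-2n}
\]
is a positive constant and that $\Ric_N=(n-2)\kappa g_N$. We rescale so that $\kappa=1$ and define $a_0$ by $q^2=(n-1)(n-2)a_0^{2n-4}$. Then $a'^2=1-(a_0/a)^{2n-4}$.

The solution $a$ exists on all of $\rr$, since $a\ge a_0$ and $|a'|\le1$. As $a''$ has a positive lower bound where $a$ is bounded, $a$ attains the minimum $a_0$ and tends to infinity in both directions. Write $a'=\sin\theta$ and $(a_0/a)^{n-2}=\cos\theta$, with $\theta$ running from $-\pi/2$ to $\pi/2$. Then $\theta'=(n-2)a_0^{n-2}a^{1-n}=t'/R_n$, which gives \eqref{GS} after a shift of $t$. Every step is reversible, so the first assertion follows as well.
\end{proof}

\section{Monotonicity}

In this section we prove Theorem \ref{Tmon}. We write $c=\frac{n-3}{n-1}\ge0$ and $f_\nu=\p_\nu f$.

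\subsection{Monotonicity of $F$ for a smooth weight}

\begin{Lemma}\label{Lric}
Let $f$ and $u$ be smooth with $|\n u|=e^f$. Then
\begin{equation}\label{ric}
\p_\nu F=-\frac{e^{-cf}}{n-1}F^2-e^{cf}\big(|\mathring A|^2+S_f(\nu,\nu)\big).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\mu=H+f_\nu$, so that $\Delta u=e^f\mu$. Since $\n^2u(\nu,\cdot)=e^fdf$, we have
\[
|\n^2u|^2=e^{2f}\Big(|\mathring A|^2+\frac{H^2}{n-1}+2|\n f|^2-f_\nu^2\Big).
\]
Also $\frac12\Delta|\n u|^2=e^{2f}(\Delta f+2|\n f|^2)$ and $\<\n u,\n\Delta u\>=e^{2f}(\p_\nu\mu+\mu f_\nu)$. Bochner's formula gives
\[
\p_\nu\mu=\Delta f-\Ric(\nu,\nu)-|\mathring A|^2-\frac{H^2}{n-1}-Hf_\nu.
\]
Substituting $H=\mu-f_\nu$, we get
\[
\p_\nu\mu+c\mu f_\nu=-\frac{\mu^2}{n-1}-|\mathring A|^2-S_f(\nu,\nu).
\]
This is \eqref{ric}, because $F=e^{cf}\mu$.
\end{proof}

Part (i) of Theorem \ref{Tmon} follows at once. We also need a version with an error term.

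\begin{Lemma}\label{Lcomp}
In Lemma \ref{Lric}, assume $f\le0$ and $S_f\ge-(n-1)\varepsilon^2g$ with $\varepsilon\ge0$. At the final point of an integral curve of $\nu$ of length $s$, we have $\Delta u\le(n-1)(s^{-1}+\varepsilon)$.
\end{Lemma}

\begin{proof}
By \eqref{ric}, $y=F/(n-1)-\varepsilon$ satisfies $y'\le-(y+\varepsilon)^2+\varepsilon^2$. Thus $y'\le-y^2$ wherever $y>0$. If $y>0$ at the final point, then $y>0$ along the whole curve and $(1/y)'\ge1$, so $y\le1/s$ at that point. The claim follows from $\Delta u=e^{2f/(n-1)}F$ and $f\le0$.
\end{proof}

\subsection{A global solution via regularization}

We now prove part (ii). Subtracting a constant, we may assume $f\le0$. Choose a compact set $Q$ such that $M\setminus Q$ has at least two unbounded components, and let $E$ be one of them. Fix $x_0\in Q$. For large $j$, let $B_j$ be the closed $g$-ball of radius $j$ about $x_0$. The sphere of radius $j$ is the disjoint union of two nonempty compact sets $\Sigma_j^+\subset E$ and $\Sigma_j^-\subset M\setminus E$. Every curve from $\Sigma_j^+$ to $\Sigma_j^-$ meets $Q$.

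The hypothesis $S_f\ge0$ bounds $\Delta f$ above by the continuous function
\[
\min_{|e|=1}\Big(\Ric(e,e)-\frac{n-2}{n-1}\,df(e)^2\Big).
\]
Mollify $f$ in charts and use a partition of unity. Since $f\in C^{1,1}_{loc}$, the approximations converge in $C^1$, and the error in this upper bound tends to zero uniformly on compact sets. After subtracting small constants, we obtain smooth functions $f_j$ on $B_{j+1}$ with
\[
f_j\le0,\qquad |f_j-f|\le j^{-1},\qquad S_{f_j}\ge-(n-1)j^{-2}g.
\]

We measure curves in $B_j$ with the metric $g_j=e^{2f_j}g$. Let $r_j^\pm$ be the resulting distance to $\Sigma_j^\pm$, and let $L_j$ be the distance between $\Sigma_j^+$ and $\Sigma_j^-$. Shortest curves exist by the Arzel\`a-Ascoli theorem. The function $\omega_j=r_j^++r_j^--L_j$ is nonnegative and vanishes at some $x_j\in Q$.

The $r_j^\pm$ are locally $1$-Lipschitz for $g$. Along a subsequence, $x_j$ converges and $r_j^\pm-r_j^\pm(x_j)\to u^\pm$ locally uniformly. Then $\omega=u^++u^-=\lim\omega_j$ is nonnegative and has a zero.

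Put $\delta(x)=\frac12\min\{e^{f(y)}:\dist_g(x,y)\le1\}$. This function is positive and continuous, and $r_j^\pm\ge\delta$ on any compact set for large $j$.

\begin{Lemma}\label{Lsuper}
The functions $u^\pm$ are superharmonic on the open set $U=\{\omega<2\delta\}$.
\end{Lemma}

\begin{proof}
We treat $u^+$. Let $x$ lie in a compact subset of $U$, and let $j$ be large. A shortest curve from $x$ to $\Sigma_j^+$ does not meet $\Sigma_j^-$. Otherwise $r_j^+(x)\ge r_j^-(x)+L_j$, and so $\omega_j(x)\ge2\delta(x)$. Apart from its endpoint, the curve is therefore a $g_j$-geodesic in the open ball.

Take an interior point $y$ of the curve within $g$-distance $1$ of the endpoint. The curve continues to minimize past $y$, so the segment from $y$ to $x$ is embedded and has no point conjugate to $y$. The $g_j$-exponential map at $y$ thus defines a radial function $\rho$ near this segment. It is smooth away from $y$ and solves $|\n\rho|_g=e^{f_j}$. The function $r_j^+(y)+\rho$ touches $r_j^+$ from above at $x$. By Lemma \ref{Lcomp},
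\[
\Delta\rho(x)\le(n-1)\Big(\frac1{j-1-\dist_g(x_0,x)}+\frac1j\Big).
\]
Hence $\Delta r_j^+\le o(1)$ in the viscosity sense, uniformly on compact subsets of $U$. This inequality passes to the limit.
\end{proof}

By Lemma \ref{Lsuper} and the strong minimum principle, the zero set of $\omega$ is open. So $\omega\equiv0$ and $U=M$. It follows that $u=u^+=-u^-$ is harmonic, hence smooth. The equations $|\n r_j^+|=e^{f_j}$ hold in the viscosity sense, and in the limit they give $|\n u|=e^f$. Thus $f$ is smooth and $F\equiv0$. Now \eqref{ric} yields $\mathring A=0$ and $S_f(\nu,\nu)=0$, and Theorem \ref{Tmon} is proved.

\section{Rigidity}

\begin{Proposition}\label{Prig}
Let $M$, $f$ and $u$ be as in Theorem \ref{Tmon} \textup{(ii)}.
\begin{itemize}
\item[(i)] Suppose that $df$ vanishes on $\nu^\perp$. Then $M=\rr\times N$ with $N$ closed, $\nu=\p_s$, $f=f(s)$ and
\[
g=ds^2+e^{-\frac{2}{n-1}f(s)}g_N.
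\]
In particular, $M$ is a Riemannian product if $f$ is constant.
\item[(ii)] If $f$ is bounded and superharmonic, then $f$ is constant.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) The form $\nu^\flat=e^{-f}du$ is closed and has unit length. So the flow of $\nu$, which is complete, preserves it and permutes the connected components of the level sets of $u$. Since $df=f_\nu\nu^\flat$, both $f$ and $f_\nu$ are constant on each such component. These components are umbilic with $H=-f_\nu$.

Let $N$ be one of them. The flow defines a map $\rr\times N\to M$ which pulls $g$ back to the stated metric. That metric is complete, so the map is a covering. It is injective because $u$ pulls back to a strictly increasing function of $s$. Finally $N$ is compact, since otherwise $\rr\times N$ would have one end.

(ii) The field $\n u/|\n u|^2$ is bounded, so its flow identifies $M$ with $\rr\times u^{-1}(0)$. As before $u^{-1}(0)$ is compact, and hence $u$ is proper. For $\varepsilon>0$, the function $f+\varepsilon|u|$ tends to infinity and is superharmonic on $\{u\ne0\}$. It therefore attains its minimum on $\{u=0\}$. Letting $\varepsilon\to0$, we see that $f$ attains its minimum, so $f$ is constant.
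\end{proof}

\section{The weight on the crown domain}

We translate tangent vectors at $\exp(iY)\cdot o$ back to $T_oX_\cc=\fp\oplus i\fp$. For $v,v'\in\fp$, the curve $\exp(tv)\exp(i(Y+tv'))\cdot o$ then has initial velocity
\[
\cos(\ad Y)\,v+i\,\frac{\sin(\ad Y)}{\ad Y}\,v'.
\]
Both operators are invertible on $\fp$ when $\|Y\|<\pi/2$. Thus $h$ is negative definite on the \emph{vertical} space $\ker d\pr$, and positive definite on its orthogonal complement, the \emph{horizontal} space. We write $h=h_+-h_-$ for the corresponding decomposition into smooth nonnegative tensors.

Fix a maximal abelian subspace $\fa\subset\fp$ and an open Weyl chamber $\fa_+$. For $Y\in\fa$ we have $\|Y\|=\max_\a\a(Y)$, where $\a$ runs over the restricted roots. Write $\fp=\fa\oplus\bigoplus_{\a>0}\fp_\a$ and $\fk=\fk_0\oplus\bigoplus_{\a>0}\fk_\a$.

The map $(w,Y)\mapsto w\exp(iY)\cdot o$ is a submersion from $G\times\{Y\in\fa_+:\|Y\|<\pi/2\}$ onto an open subset $\Xi'\subset\Xi$ of full measure. With $\vartheta=w^{-1}dw$, its translated differential is $\cos(\ad Y)\vartheta_\fp+i\big(dY-\sin(\ad Y)\vartheta_\fk\big)$. Hence
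\begin{equation}\label{metric}
h_+=|\vartheta_\fa|^2+\sum_{\a>0}\cos^2\a(Y)\,|\vartheta_{\fp_\a}|^2,\qquad
h_-=|dY|^2+\sum_{\a>0}\sin^2\a(Y)\,|\vartheta_{\fk_\a}|^2.
\end{equation}

We regard an $\operatorname{Ad}K$-invariant function $\psi$ of $Y$ as a $G$-invariant function on $\Xi$. We write $D\psi$ and $D^2\psi$ for the Euclidean derivatives of its restriction to $\fa$. The next formula is a real counterpart of the Levi form computations in \cite{BHH,KS}.

\begin{Lemma}\label{Lhess}
If $\psi$ is of class $C^{1,1}_{loc}$, then almost everywhere on its domain in $\Xi'$,
\begin{equation}\label{hess}
\n^2\psi=D^2\psi(dY,dY)+\sum_{\a>0}\a(D\psi)\sin\a(Y)\cos\a(Y)\big(|\vartheta_{\fp_\a}|^2+|\vartheta_{\fk_\a}|^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{metric}, the $h$-gradient of $\psi$ lifts to the vector field $-D\psi$ on the factor $\fa_+$. The Hessian is half the Lie derivative of $h$ along this field, and the field preserves $\vartheta$.
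\end{proof}

Applying \eqref{hess} to the smooth function $\tau^2/2$ and using continuity, we get on all of $\Xi$
\begin{equation}\label{tau}
\n^2(\tau^2/2)\ge\big(\|Y\|\cot\|Y\|\big)\,h_-.
\end{equation}
The coefficient is positive, and is read as $1$ when $\|Y\|=0$.

\begin{Proposition}\label{Pweight}
Let $R>0$. The function $\psi=\psi_R$ in \eqref{psi} is nonnegative and of class $C^{1,1}_{loc}$ on $\Xi_R=\Xi\cap\{\tau<\pi R/2\}$, and
\begin{equation}\label{barrier}
\n^2\psi\ge R^{-2}d\psi\otimes d\psi+h_-\quad\text{almost everywhere}.
\end{equation}
If $\Phi:M\to\Xi_R$ is harmonic, then $f=-\psi\circ\Phi$ satisfies
\begin{equation}\label{E}
\mathcal E:=-\Delta f-R^{-2}|\n f|^2-\tr_g\Phi^*h_-\ge0\quad\text{almost everywhere}.
\end{equation}
\end{Proposition}

\begin{proof}
The set $C_R$ is a compact, convex, $\operatorname{Ad}K$-invariant neighborhood of $0$ in $\fp$, and $\Xi_R$ corresponds to the interior of $\frac\pi2C_R$. On a compact subset of this interior, the integrand in \eqref{psi} vanishes for $t$ near $\pi/2$. Half the squared distance to a convex set has a $1$-Lipschitz gradient. So $\psi$ is of class $C^{1,1}_{loc}$.

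Let $Y\in\fa$ be regular, and let $Y'$ be its nearest point in $tC_R$. Then $Y'$ is also nearest to $Y$ on its $K$-orbit. This gives $[Y,Y']=0$, so $Y'\in\fa$. By continuity, the restriction of $\psi$ to $\fa$ is given by \eqref{psi} with $C_R\cap\fa$ in place of $C_R$. By Proposition \ref{Psolve}, it satisfies \eqref{system}. Inserting \eqref{system} into \eqref{hess}, we obtain
\[
\n^2\psi\ge|dY|^2+R^{-2}d\psi\otimes d\psi+\sum_{\a>0}\sin^2\a(Y)\big(|\vartheta_{\fp_\a}|^2+|\vartheta_{\fk_\a}|^2\big),
\]
which implies \eqref{barrier}.

The image of $\Phi$ may be a null set, so we mollify $\psi$ in a chart of $\Xi_R$. The right side of \eqref{barrier} is continuous. Hence the mollified functions $\psi_\varepsilon$ satisfy \eqref{barrier} everywhere, up to an error that tends to zero locally uniformly. Since $\Phi$ is harmonic, $\Delta(\psi_\varepsilon\circ\Phi)=\tr_g\Phi^*\n^2\psi_\varepsilon$. In the limit we get \eqref{E} in the sense of distributions. It holds almost everywhere because $f\in C^{1,1}_{loc}$.
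\end{proof}

The equality case needs one more fact.

\begin{Lemma}\label{Lpr}
If $v\in T\Xi$ is horizontal or vertical, then $\n d\pr(v,v)=0$.
\end{Lemma}

\begin{proof}
We may assume that $v$ is based in the fibre over $o$. Let $\Theta$ be the Cartan involution of $G$. By \eqref{metric}, the map $w\exp(iY)\cdot o\mapsto\Theta(w)\exp(iY)\cdot o$ is an isometry of $\Xi$. It fixes this fibre pointwise, sends $v$ to $\pm v$, and covers the geodesic symmetry of $X$ at $o$. Hence $\n d\pr(v,v)=-\n d\pr(v,v)$.
\end{proof}

\section{Applications and proofs of the main results}

\noindent{\it Proof of Theorem \ref{T1}.}
Assume that $\sup\tau\circ\Phi\le\tau_n$.

If the value $\tau_n$ is attained, then \eqref{tau} and the strong maximum principle show that $\tau\circ\Phi$ is constant and that $\Phi^*h_-=0$. Then $\Ric\ge0$, so $M$ is a product, which is excluded. Hence $\Phi(M)\subset\Xi_{R_n}$.

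Let $R\le R_n$ be any number with $\Phi(M)\subset\Xi_R$, and put $f=-\psi_R\circ\Phi\le0$. For an orthonormal basis $e_1,\dots,e_n$, equations \eqref{eq}, \eqref{S} and \eqref{E} give
\begin{equation}\label{sum}
\begin{aligned}
S_f(e_1,e_1)={}&\mathcal E+\Phi^*h_+(e_1,e_1)+(R^{-2}-R_n^{-2})\,df(e_1)^2\\
&+\sum_{i\ge2}\Big(\Phi^*h_-(e_i,e_i)+R^{-2}df(e_i)^2\Big).
\end{aligned}
\end{equation}
Every term is nonnegative. So Theorem \ref{Tmon} (ii) applies, and every term vanishes when $e_1=\nu$. By Proposition \ref{Prig} (i), $M=\rr\times N$ is a warped product with $N$ closed. The function $f$ is not constant, because $M$ is not a product.

It follows from \eqref{sum} that $R=R_n$. If $\sup\tau\circ\Phi<\tau_n$, we could have chosen $R<R_n$. This proves \eqref{main}.

Now consider the equality case. By \eqref{sum}, $d\Phi(\nu)$ is vertical and $d\Phi(\nu^\perp)$ is horizontal. So $\pr\circ\Phi:M\to X$ is independent of $s$, and it is harmonic by Lemma \ref{Lpr}. As $X$ is a Hadamard manifold, the squared distance from a point of the image pulls back to a subharmonic function. This function attains its maximum because $N$ is compact. Hence $\pr\circ\Phi$ is constant and $d\Phi(\nu^\perp)=0$. Thus $\Phi=\Phi(s)$ is a nonconstant curve in one fibre. By Proposition \ref{Pmodel}, the solution is a Giddings-Strominger wormhole along a geodesic $\gamma$ in that fibre.

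Suppose in addition that the wormhole is regular. The fibre is Riemannian for $-h$, so $\gamma$ extends to $[-\tau_n,\tau_n]$ in $\Xi$. We have $\tau=\tau_n$ at an endpoint, say $\gamma(\tau_n)$. Near this point $\|Y\|<x$, where $x=|Y|/R$. There $RY/|Y|\in C_R$, so $\dist(Y,tC_R)=R(x-t)_+$ and $\psi=-R^2\log\cos x$. Consequently
\[
\n^2\psi-R^{-2}d\psi\otimes d\psi=d\tau\otimes d\tau+\frac{\tan x}{x}\,\tau\n^2\tau .
\]
Let $v$ be the component of $\gamma'$ orthogonal to $\n\tau$. We have $h_-(\gamma',\gamma')=d\tau(\gamma')^2+h_-(v,v)$ and $\n^2\tau(\n\tau,\cdot)=0$. So $\mathcal E=0$ and \eqref{tau} give
\[
0\ge\Big(\frac{\|Y\|\cot\|Y\|}{x\cot x}-1\Big)h_-(v,v).
\]
The coefficient is positive, so $v=0$. Hence $\gamma$ is a radial geodesic along which $\tau$ increases to $\tau_n$ as $t\to\tau_n$. It therefore has the stated form. Conversely, such a geodesic has $\tau(\gamma(t))=|t|$, and so it gives equality in \eqref{main}. \qed

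\medskip

\noindent{\it Proof of Theorem \ref{T2}.}
We have $\tau<\pi R(X)/2$ on $\Xi$. So (i) follows from Theorem \ref{T1}. If $R(X)=R_n$, every wormhole gives equality in \eqref{main}. None is regular, since $\max\tau<\tau_n$ on each compact subset of $\Xi$.

For existence in (ii) and (iii), choose a unit vector $Y$ with $\|Y\|=1/R_n$, respectively $\|Y\|<1/R_n$. The geodesic $\exp(itY)\cdot o$ lies in $\Xi$ for $|t|<\tau_n$, respectively $|t|\le\tau_n$. Now apply Proposition \ref{Pmodel} with $N=S^{n-1}$. \qed

\medskip

\noindent{\it Proof of Corollary \ref{C1}.}
The moduli spaces belong to the split real groups with the root systems listed below, see Cremmer-Julia-L\"u-Pope \cite{CJLP}. In the normalization \eqref{eq}, each root gives a totally geodesic plane with metric $\frac12(d\phi^2+e^{2\phi}dC^2)$, so $|\a|^2=2$. Then $\{Y\in\fa:\|Y\|\le1\}$ is the Voronoi cell of the root lattice, and $R(X)$ is its covering radius. These radii are listed in \cite[Chapters 4 and 21]{CS}:
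\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
n&10&8&7&6&5&4&3\\ \hline
\text{roots}&A_1&A_2\times A_1&A_4&D_5&E_6&E_7&E_8\\
R(X)^2&1/2&2/3+1/2&6/5&5/4&4/3&3/2&1\\
R_n^2&9/8&7/6&6/5&5/4&4/3&3/2&2
\end{array}
\]
Comparing the last two rows gives the claim. \qed

\medskip

For the axion-dilaton models a simpler weight suffices.

\begin{Lemma}\label{Lno}
Suppose that $h=h_+-h_-$ with $h_\pm\ge0$, and that a smooth function $\varphi$ on $\mathcal T$ satisfies
\[
\n^2\varphi\le-h_-,\qquad d\varphi\otimes d\varphi\le R_n^2\,h_+.
\]
Then there is no regular wormhole with target $\mathcal T$.
\end{Lemma}

\begin{proof}
On a regular wormhole, $f=\varphi\circ\Phi$ is bounded and $\Delta f\le-\tr_g\Phi^*h_-\le0$. Moreover
\[
S_f\ge\big(\Phi^*h_+-R_n^{-2}df\otimes df\big)+\big((\tr_g\Phi^*h_-)\,g-\Phi^*h_-\big)\ge0.
\]
By Theorem \ref{Tmon} and Proposition \ref{Prig}, $M$ is a product, which is a contradiction.
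\end{proof}

\noindent{\it Proof of Theorem \ref{T3}.}
Let $\lambda=\sum p_j\lambda_j$, with $p_j\ge0$ and $\sum p_j=1$, be the point of the convex hull nearest to $0$. Then $\<\lambda_j,\lambda\>\ge|\lambda|^2$, with equality when $p_j>0$.

If $|\lambda|\ge1/R_n$, take $h_+=|d\sigma|^2$ and $\varphi=\<\lambda,\sigma\>/|\lambda|^2$. Then $d\varphi\otimes d\varphi\le|\lambda|^{-2}h_+$ and
\[
\n^2\varphi=-\sum_j\frac{\<\lambda_j,\lambda\>}{|\lambda|^2}\,e^{2\<\lambda_j,\sigma\>}d\chi_j^2\le-h_-.
\]
So Lemma \ref{Lno} applies.

If $|\lambda|<1/R_n$, put
\[
\sigma(t)=\frac{\lambda}{|\lambda|^2}\log\cos(|\lambda|t),\qquad \chi_j(t)=\sqrt{p_j}\,\frac{\tan(|\lambda|t)}{|\lambda|},
\]
read as $\sigma=0$ and $\chi_j=\sqrt{p_j}\,t$ when $\lambda=0$. This curve is smooth on $[-\tau_n,\tau_n]$, and its velocity has square $-1$. It satisfies the geodesic equations
\[
\big(e^{2\<\lambda_j,\sigma\>}\chi_j'\big)'=0,\qquad \sigma''=-\sum_j\lambda_je^{2\<\lambda_j,\sigma\>}\chi_j'^2 .
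\]
Proposition \ref{Pmodel} now gives a regular wormhole. \qed

\medskip

\noindent{\it Proof of Theorem \ref{T4}.}
Take $h_+=\mathcal G_{ij}dy^idy^j$ and $\varphi=-\frac12\log V$. By Euler's identity, the gradient of $\varphi$ is $-y^i\p_{y^i}$, and its squared length is $m/2$. Since $\mathcal G_{ij}$ is homogeneous of degree $-2$, the Lie derivative of $h$ along this gradient is $-2h_-$. Thus $\n^2\varphi=-h_-$, and Lemma \ref{Lno} applies when $m/2\le R_n^2$.

Otherwise put $\ell=\sqrt{m/2}>R_n$ and fix $y_0\in\mathcal C$. The curve $y=y_0\sec(t/\ell)$, $\chi=y_0\tan(t/\ell)$ is smooth on $[-\tau_n,\tau_n]$, and its velocity has square $-1$. Along it $\mathcal G_{ij}\chi'^j$ is constant. Using $y^jy^l\p_i\mathcal G_{jl}=-2\mathcal G_{ij}y^j$, we also find
\[
(\mathcal G_{ij}y'^j)'=\ell^{-2}\cos(t/\ell)\,\mathcal G_{ij}(y_0)y_0^j=\tfrac12\p_i\mathcal G_{jl}\,(y'^jy'^l-\chi'^j\chi'^l).
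\]
So the curve is a geodesic, and Proposition \ref{Pmodel} applies. \qed

\appendix

\section{Solving the differential inequalities}

We work in the Euclidean space $\fa$. The root system need not be reduced and need not span. Let
\[
P=\{Y\in\fa:\a(Y)\le1\text{ for all roots }\a\},\qquad C=P\cap\{|Y|\le R\}.
\]
Let $q$ and $p$ be the nearest point projections onto $P$ and $C$ respectively. Both are monotone, $1$-Lipschitz and commute with the root reflections. Comparing $x$ with its reflection, we get
\begin{equation}\label{refl}
0\le\a(p(x))\le\a(x),\quad 0\le\a(q(x))\le\a(x)\qquad\text{whenever }\a(x)\ge0.
\end{equation}

The first lemma uses a standard comparison argument for linear complementarity problems with nonpositive off-diagonal entries, see \cite{CPS}.

\begin{Lemma}\label{Lface}
If $\a$ is a root with $\a(q(x))=1$, then $\a(q(sx))=1$ for all $s\ge1$.
\end{Lemma}

\begin{proof}
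We may assume $x\in\overline{\fa_+}$. By \eqref{refl}, $z(t)=t\,q(x/t)$ is the point of $t\mathcal A$ nearest to $x$, where $\mathcal A=P\cap\overline{\fa_+}$ is the alcove.

We have $t\mathcal A=\{z:\<n_i,z\>\le c_it\}$. Here $n_i$ runs over the negatives of the simple roots, with $c_i=0$, and the highest roots of the irreducible components, with $c_i=1$. These vectors satisfy $\<n_i,n_j\>\le0$ for $i\ne j$. The constraints of one component cannot all be active at the same point, so the active $n_i$ are linearly independent.

Write $z(t)=x-\sum m_i(t)n_i$, where $m_i(t)\ge0$ vanishes unless $i$ is active at $z(t)$. Let $0<t'<t$ and $\delta_i=m_i(t)-m_i(t')$, so that $z(t')-z(t)=\sum\delta_jn_j$. If $i$ is active at $z(t)$, then
\begin{equation}\label{active}
\<n_i,z(t')-z(t)\>\le c_i(t'-t)\le0.
\end{equation}
This applies whenever $\delta_i>0$. Multiplying by $\delta_i^+$ and summing, we obtain
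\[
0\ge\Big|\sum_i\delta_i^+n_i\Big|^2-\sum_{i\ne j}\delta_i^+\delta_j^-\<n_i,n_j\>\ge\Big|\sum_i\delta_i^+n_i\Big|^2.
\]
By linear independence, $\delta_i\le0$ for all $i$.

Now let $i$ be active at $z(t)$. If $m_i(t')>0$, then $i$ is active at $z(t')$. Otherwise $\delta_i=0$, and $\<n_i,z(t')-z(t)\>=\sum_{j\ne i}\delta_j\<n_i,n_j\>\ge0$. Then equality holds in \eqref{active}, and again $i$ is active at $z(t')$.

Thus every face of $\mathcal A$ that contains $q(x)$ also contains $q(sx)$. The set $\mathcal A\cap\{\a=1\}$ is such a face.
\end{proof}

The map $p$ is the gradient of the convex function
\[
\Lambda(x)=\max_{z\in C}\Big(\<x,z\>-\frac12|z|^2\Big).
\]
Wherever $p$ is differentiable, $Dp$ is therefore symmetric with $0\le Dp\le I$. Also $Dp(x)(x-p(x))=0$, because $p$ is constant on the ray from $p(x)$ through $x$.

\begin{Lemma}\label{LPi}
Fix $Y\in\fa$. For those $t>0$ such that $p$ is differentiable at $Y/t$, put $\Pi_t=I-Dp(Y/t)$. Then $\Pi_t$ is non-increasing in $t$. Moreover, there is $Z\in C$, independent of $t$, with $\Pi_t\,p(Y/t)=\Pi_tZ$.
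\end{Lemma}

\begin{proof}
For $s\ge1$ we have $\Lambda(sx)/s\le\Lambda(x)+\frac12(1-s^{-1})R^2$ for all $x$, with equality if $|p(x)|=R$. At such a point the first and second order conditions give
\begin{equation}\label{sphere}
p(sx)=p(x),\qquad s\,Dp(sx)\le Dp(x),
\end{equation}
the latter when both derivatives exist. If $|p(x)|<R$, then $p(x)=q(x)$. So along a ray from the origin, $p$ agrees with $q$ until $|p|$ reaches $R$, and is constant afterwards. In particular Lemma \ref{Lface} holds for $p$ as well.

Let $Z$ be a limit point of $p(Y/t)$ as $t\to0$. Let $t'<t$ be two admissible times, and put $x=Y/t$ and $x'=Y/t'$.

\noindent{\bf Case 1: $|p(x)|=R$.} By \eqref{sphere}, $Z=p(x)$ and $Dp(x')\le Dp(x)$.

\noindent{\bf Case 2: $|p(x)|<R$.} Let $L$ be the common kernel of the roots $\a$ with $\a(p(x))=1$. For each of these roots, $\a\circ p$ attains its maximum $1$ at both $x$ and $x'$, and $\a(Z)=1$. Hence $Dp(x)$ and $Dp(x')$ have range in $L$, and $p(x)-Z\in L$.

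For small $v\in L$ we have $p(x+v)=p(x)+v$, because $x-p(x)$ is a nonnegative combination of these roots. So $Dp(x)$ is the orthogonal projection onto $L$. It follows that $Dp(x')\le Dp(x)$ and $\Pi_t(p(x)-Z)=0$.
\end{proof}

\begin{Proposition}\label{Psolve}
On the interior of $\frac\pi2C$, the function
\[
\psi(Y)=\frac12|Y|^2+\frac12\int_0^{\pi/2}\dist(Y,tC)^2\,d(\tan^2t)
\]
satisfies the first inequality of \eqref{system} almost everywhere and the second everywhere.
\end{Proposition}

\begin{proof}
Let $Y_t=t\,p(Y/t)$ be the point of $tC$ nearest to $Y$. Then
\begin{equation}\label{grad}
D\psi=Y+\int_0^{\pi/2}(Y-Y_t)\,d(\tan^2t).
\end{equation}
If $\theta=\a(Y)\ge0$, then $\a(Y_t)\le\min\{t,\theta\}$ by \eqref{refl}. Hence
\[
\a(D\psi)\ge\theta+\int_0^\theta(\theta-t)\,d(\tan^2t)=\tan\theta,
\]
which is the second inequality.

By Rademacher's theorem and polar coordinates, for almost every $Y$ the matrix $\Pi_t$ is defined for almost every $t$. For such $Y$, differentiating \eqref{grad} gives
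\[
D^2\psi=I+\int_0^{\pi/2}\Pi_t\,d(\tan^2t).
\]
The curve $Y_t$ is locally Lipschitz. With $x=Y/t$, Lemma \ref{LPi} gives
\[
\frac{d}{dt}Y_t=p(x)-Dp(x)x=\Pi_t\,p(x)=\Pi_tZ .
\]
We have $Y_t\to0$ as $t\to0$, while $Y_t=Y$ and $\Pi_t=0$ for $t$ near $\pi/2$. So $Y-Y_t=\int_t^{\pi/2}\Pi_sZ\,ds$, and \eqref{grad} becomes
\[
D\psi=\int_0^{\pi/2}\sec^2s\;\Pi_sZ\,ds.
\]

Since $\Pi_t$ is non-increasing, there is a measure $\mathsf A$ on $(0,\pi/2)$, with values in the nonnegative symmetric matrices, such that $\Pi_t=\mathsf A((t,\pi/2))$ for almost every $t$. Its total mass is at most $I$. By Fubini's theorem,
\[
D\psi=\int\tan t\;d\mathsf A(t)\,Z,\qquad D^2\psi-I=\int\tan^2t\;d\mathsf A(t).
\]
For $v\in\fa$, the Cauchy-Schwarz inequality now yields
\[
\<D\psi,v\>^2\le\int\<d\mathsf A\,Z,Z\>\int\tan^2t\,\<d\mathsf A\,v,v\>\le R^2\big(D^2\psi(v,v)-|v|^2\big).
\]
This is the first inequality.
\end{proof}

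\begin{thebibliography}{99}

\bibitem{AG} D. N. Akhiezer and S. G. Gindikin, \emph{On Stein extensions of real symmetric spaces}, Math. Ann. 286 (1990), 1--12.

\bibitem{AOP} N. Arkani-Hamed, J. Orgera and J. Polchinski, \emph{Euclidean wormholes in string theory}, JHEP 12 (2007), 018, arXiv:0705.2768.

\bibitem{BCGRV} E. Bergshoeff, A. Collinucci, U. Gran, D. Roest and S. Vandoren, \emph{Non-extremal D-instantons}, JHEP 10 (2004), 031.

\bibitem{BF} S. Borghini and M. Fogagnolo, \emph{Comparison geometry for substatic manifolds and a related isoperimetric inequality}, arXiv:2307.14618.

\bibitem{BHH} D. Burns, S. Halverscheid and R. Hind, \emph{The geometry of Grauert tubes and complexification of symmetric spaces}, Duke Math. J. 118 (2003), 465--491.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

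\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{CPS} R. W. Cottle, J.-S. Pang and R. E. Stone, \emph{The linear complementarity problem}, Academic Press, 1992.

\bibitem{CJLP} E. Cremmer, B. Julia, H. L\"u and C. N. Pope, \emph{Dualisation of dualities I}, Nuclear Phys. B 523 (1998), 73--144.

\bibitem{GS1} S. B. Giddings and A. Strominger, \emph{Axion-induced topology change in quantum gravity and string theory}, Nuclear Phys. B 306 (1988), 890--907.

\bibitem{GS2} S. B. Giddings and A. Strominger, \emph{String wormholes}, Phys. Lett. B 230 (1989), 46--51.

\bibitem{GuS} M. Gutperle and W. Sabra, \emph{Instantons and wormholes in Minkowski and (A)dS spaces}, Nuclear Phys. B 647 (2002), 344--356.

\bibitem{KS} B. Kr\"otz and R. J. Stanton, \emph{Holomorphic extensions of representations II: geometry and harmonic analysis}, Geom. Funct. Anal. 15 (2005), 190--245.

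\bibitem{LW} P. Li and J. Wang, \emph{Weighted Poincar\'e inequality and rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 921--982.

\bibitem{LS} P. Lin and G. Shiu, \emph{Wormhole fragmentation and the axion Weak Gravity Conjecture}, arXiv:2609.32063.

\bibitem{MMM} J. Maldacena, A. Maloney and B. McPeak, \emph{Wormholes and the imaginary distance bound}, arXiv:2605.05336.

\bibitem{MRVV} L. Martucci, N. Risso, A. Valenti and L. Vecchi, \emph{Wormholes in the axiverse, and the species scale}, arXiv:2404.14489.

\bibitem{R} P. J. Ruback, \emph{A uniqueness theorem for wormholes in quantum gravity}, Classical Quantum Gravity 6 (1989), L21.

\bibitem{W} W. Wylie, \emph{A warped product version of the Cheeger-Gromoll splitting theorem}, Trans. Amer. Math. Soc. 369 (2017), 6661--6681.

\bibitem{Y} S. Yazadjiev, \emph{Uniqueness theorem for static wormholes in Einstein phantom scalar field theory}, Phys. Rev. D 96 (2017), 044045.

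\end{thebibliography}

\end{document}
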